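\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem*}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\title{Acceleration despite a strong Allee effect in a fractional reaction-diffusion equation in a random patchy environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study a fractional reaction-diffusion equation with a strong Allee effect on a periodic, possibly disconnected, habitat with hostile exterior. The Allee thresholds of the patches are independent random variables. Although the zero state is linearly stable, the invasion can accelerate. We prove that it is exponential, stretched exponential or linear in time according to the value of one parameter, which combines the law of the thresholds with the smallest viable number of patches. We compute the two critical values, the exponential rate and the stretching exponent.
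\end{abstract}
\noindent{\bf Key-Words:} Fractional Laplacian, Allee effect, random environment, accelerated propagation, principal eigenvalue\\
\noindent{\bf AMS Class. No:} 35K57, 35R11, 35R60, 60K35, 92D25.

\tableofcontents

\section{Introduction}

\subsection{Model and question}

Let $\Omega\subset\R^d$ be a $\Z^d$-periodic open set, divided into the cells $\Omega_k=\Omega\cap(k+[0,1)^d)$, $k\in\Z^d$. For $\alpha\in(0,1)$, this paper deals with the problem
\begin{equation}\label{eq}
\left\{
\begin{aligned}
&\partial_t n+(-\Delta)^\alpha n=n\big(\mu(x)-n-a(n/\theta_k)\big)&&\text{in }\Omega_k\times(0,\infty),\ k\in\Z^d,\\
&n=0&&\text{in }\Omega^c\times[0,\infty),\\
&n(\cdot,0)=n_0 .
\end{aligned}
\right.
\end{equation}
Here $n$ is the density of a population that disperses by long jumps and dies outside $\Omega$, and $\mu$ is a periodic growth rate. The term $a(n/\theta_k)$ is an Allee effect: an additional mortality that acts as long as the density is of order $\theta_k$ or less. We call $\theta_k$ the threshold of the cell $k$. The basic example is the mate-finding law $a(v)=a_0/(1+v)$ of Dennis \cite{Dennis}. When $a_0>\sup\mu$, a sparse population declines in every cell.

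Without the Allee effect, long jumps make the invasion exponentially fast. This was proved in the whole space by Cabr\'e and Roquejoffre \cite{CR}, and in a periodically hostile environment by L\'eculier, Mirrahimi and Roquejoffre \cite{LMR}, whose paper is our starting point. The mechanism is the amplification of an algebraic tail by the unstable state $0$. A strong Allee effect makes $0$ stable, and in a homogeneous medium it brings back fronts of constant speed, for every $\alpha$ \cite{GZ}.

We ask whether a strong Allee effect still prevents acceleration when the thresholds vary from one patch to another, and if it does not, how fast the population spreads. We answer both questions for independent thresholds.

\subsection{Assumptions, notations and results}

The set $\Omega$ is non-empty and of class $C^{1,1}$. It need not be connected, and $\Omega=\R^d$ is allowed. The function $\mu$ is bounded and periodic. The function $a:[0,\infty)\to[0,\infty)$ is continuous and non-increasing, with $a(0)=a_0$ and $a(\infty)=0$, and $v\mapsto va(v)$ is Lipschitz. The datum $n_0\geq0$ is bounded, compactly supported, zero outside $\Omega$, and $\int n_0>0$.

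For $S\subset\Z^d$, set $\Omega_S=\bigcup_{k\in S}\Omega_k$ and $V_S=\mu-a_01_{\Omega\setminus\Omega_S}$. If the Allee effect is removed in the cells of $S$, a small population grows at the rate
\[
\Lambda(S)=\sup\Big\{\int V_S\psi^2-\|(-\Delta)^{\alpha/2}\psi\|_{L^2}^2\ :\ \psi\in C_c^\infty(\Omega),\ \|\psi\|_{L^2}=1\Big\}.
\]
The numbers $\Lambda_N=\sup\{\Lambda(S):\#S=N\}$ are non-decreasing and converge to $\Lambda_\infty=\Lambda(\Z^d)=\Lambda_0+a_0$. We assume that
\begin{equation}\label{H1}\tag{H1}
\Lambda_{N_0-1}<0<\Lambda_{N_0}\qquad\text{for some integer }N_0\geq1 .
\end{equation}
In other words, the state $0$ is linearly stable ($\Lambda_0<0$), the species would be viable without the Allee effect ($\Lambda_\infty>0$), and no $\Lambda_N$ vanishes. The integer $N_0$ is the smallest viable number of cells. On the thresholds we assume that
\begin{equation}\label{H2}\tag{H2}
\text{the $\theta_k$ are positive and i.i.d.,}\qquad\lim_{h\to0}\frac{\log\PP(\theta_0\leq h)}{\log h}=\gamma\in[0,\infty].
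\end{equation}
Thresholds bounded away from zero have $\gamma=\infty$. The parameter that governs the invasion is
\[
\Gamma=N_0\gamma .
\]

We measure the invasion by the mass $M(t)=\int n(x,t)\,dx$ and by the following radii. Given $m_*>0$, the cell $k$ is \emph{occupied} at time $t$ if $\int_{\Omega_k}n(x,t)\,dx\geq m_*$. For $p\in(0,1]$, $R_p(t)$ is the largest integer $R$ such that a proportion at least $p$ of the cells $k\in[-R,R]^d$ is occupied, and $R_p(t)=0$ if there is none.

\begin{theorem}\label{main}
Assume \eqref{H1} and \eqref{H2}. There are $m_*,\theta_*>0$, independent of the law of the thresholds, such that if $\theta_k\leq\theta_*$ for all $k$, the following holds almost surely for every $p\in(0,1)$.

\smallskip
\noindent(i) If $\Gamma<\frac d{d+2\alpha}$, the invasion is exponential:
\[
\lim_{t\to\infty}\frac{\log R_p(t)}t=\frac1d\lim_{t\to\infty}\frac{\log M(t)}{t}=c_*:=\sup_{N\geq N_0}\Lambda_N\Big(\frac1{d+2\alpha}-\frac{N\gamma}d\Big)>0 .
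\]
(ii) If $\frac d{d+2\alpha}<\Gamma<\frac d{2\alpha}$, the invasion is stretched exponential: $R_1(t)$, $R_p(t)$ and $M(t)$ are all of the form $\exp(t^{\eta_*+o(1)})$, where $\eta_*=1-1/q$ and $q>1$ is the unique solution of
\[
1+\Gamma^{-q}=\Big(1+\frac{2\alpha}d\Big)^q .
\]
(iii) If $\Gamma>\frac d{2\alpha}$, the invasion is linear: there are deterministic $c,C>0$ such that $ct\leq R_1(t)\leq R_p(t)\leq Ct$ and $M(t)\leq Ct^d$ for large $t$, and $\sup_{|x|\geq Ct}n(x,t)\to0$.
\end{theorem}

For thresholds with a power law, we can also decide on which side the second critical value falls. This gives a necessary and sufficient condition for acceleration.

\begin{theorem}\label{criterion}
In the setting of Theorem \ref{main}, suppose that $\PP(\theta_0\leq h)/h^\gamma$ stays between two positive constants as $h\to0$. Then $R_1(t)/t\to\infty$ almost surely if and only if $2\alpha N_0\gamma\leq d$. In the case of equality there is $\eps>0$ such that, almost surely, $R_1(t)\geq t^{1+\eps}$ for large $t$.
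\end{theorem}

The condition $\theta_k\leq\theta_*$ only serves to exclude extinction and blocking, and none of our upper bounds uses it. In the first regime it is not needed for the growth of the mass either. Arbitrarily small populations then invade, in spite of the linear stability of $0$.

\begin{theorem}\label{hair}
Assume \eqref{H1}, \eqref{H2} and $\Gamma<\frac d{d+2\alpha}$, with no restriction on the size of the thresholds. For every datum $n_0$ as above, $t^{-1}\log M(t)\to d\,c_*$ almost surely.
\end{theorem}

\subsection{Discussion on the main results}

The competition between heavy tails and the Allee effect was raised by Kot, Lewis and van den Driessche \cite{KLD}. It is well understood when the behaviour of the reaction near $0$ is uniform in space. Fisher-KPP reactions give exponential spreading \cite{CR}, also in periodic media \cite{CCR,ST,LMR}. Weak Allee effects and ignition reactions give linear or algebraic spreading \cite{AC,CGZ,BCL,ZZ}. Bistable reactions give linear spreading \cite{GZ,ZZ}. In the ecological literature, Allee effects in patchy landscapes are studied in \cite{KLH,ML}, and spatially varying thresholds are simulated in \cite{WJH}. To our knowledge, Theorem \ref{main} is the first proof that spatial disorder restores acceleration under a strong Allee effect. The linearization of \eqref{eq} at $0$ does not involve the thresholds, so it is the same stable operator in all three regimes.

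\bigbreak

For $\gamma=0$ we find $c_*=\Lambda_\infty/(d+2\alpha)$, which is the rate obtained in \cite{CCR,LMR} without any Allee effect. In those papers the habitat determines only this constant. Here it also takes part, through $N_0$, in selecting the law of propagation. The supremum in $c_*$ is a compromise: a larger group of cells with low thresholds grows faster, but is rarer.

For $\Gamma=1$ we find $\eta_*=\log_2\frac{2d}{d+2\alpha}$. This is the exponent discovered by Biskup \cite{Biskup} in long-range percolation, which also governs the stochastic growth models of \cite{CD,HF}. In those models a long jump is a random event attached to a pair of sites. In \eqref{eq} dispersal is deterministic, and a cell responds to the sum of all the contributions it receives. This is why the exponent is different when $\Gamma\neq1$.

\bigbreak

Some questions are left open. We do not find the exact growth law at the two critical values of $\Gamma$, and we do not treat the case in which some $\Lambda_N$ vanishes. The results also use the fact that growth takes place at a rate of order one well above the threshold, so they do not cover the cubic reaction $n(1-n)(n-\theta_k)$.

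\section{Strategy, comparison tools and outline of the paper}

\subsection{The general strategy}

Set $\beta=d+2\alpha$ and $\kappa=\beta/d$. A population of mass $m$ creates a density $h\approx mR^{-\beta}$ at distance $R$. This starts a new colony wherever $N\geq N_0$ suitably placed cells have thresholds below $h$. We call such places \emph{seeds}. They are spaced by about $h^{-N\gamma/d}$, and the colony needs a time of about $\Lambda_N^{-1}\log(1/h)$ to develop. The proof has four parts.

\medskip
\indent A- Construct the seeds and chain them. This gives the lower bounds.\\
\indent B- Bound the solution from above by an inequality on the lattice $\Z^d$.\\
\indent C- In the exponential regime, expand this inequality over paths, and show that a low threshold can be exploited only once along a path.\\
\indent D- In the other regimes, compare it with a growth model in which a site is added when the density it receives exceeds its threshold.
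\medskip

The exponent $\eta_*$ enters through the function
\begin{equation}\label{H}
H_\Gamma(\eta)=\max_{0\leq x\leq1}\Big(x^\eta+\frac{(1-x)^\eta}\Gamma\Big)=\big(1+\Gamma^{-1/(1-\eta)}\big)^{1-\eta},\qquad0<\eta<1,
\end{equation}
with $H_0=\infty$. Here $x$ is the share of time spent building the source, and $1-x$ the share spent filling the gaps between the seeds. For $0<\Gamma<\infty$, $H_\Gamma$ decreases strictly from $1+1/\Gamma$ to $\max(1,1/\Gamma)$. In case (ii), $\eta_*$ is therefore the unique solution of $H_\Gamma(\eta_*)=\kappa$.

The two-scale construction in part A follows an idea of \cite{Biskup,CD,HF}. Separating the long jumps in a recursive upper bound goes back to Trapman \cite{Trapman}. The use of fractional moments in part C is inspired by \cite{AM}, and that of lattice animals for the linear bound by \cite{GM}. The main difficulty here is that colonies cooperate, so that the independence on which the percolation upper bounds rest is not available. Lemma \ref{block} and Proposition \ref{sparse}, which are deterministic, replace it.

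\subsection{The comparison tools and some notations}

We write $|\cdot|$ for the maximum norm and set $J(z)=(1+|z|)^{-\beta}$. On $\Z^d$,
\begin{equation}\label{J}
J*J\leq CJ,\qquad J(z)J(z')\leq J(z+z'),\qquad\sum_{|z|>r}J(z)\leq Cr^{-2\alpha}.
\end{equation}
A cube of side $r$ is a translate of $\{1,\dots,r\}^d$ in $\Z^d$, and $\mathcal Q_j=[-2^{j-1},2^{j-1})^d\cap\Z^d$. The letters $c,C$ denote positive deterministic constants that may depend on the parameters fixed so far. We write $f\asymp g$ for $cg\leq f\leq Cg$.

Let $P_t^V$ be the semigroup generated by $-(-\Delta)^\alpha+V$ in $\Omega$ with the exterior Dirichlet condition, and let $P_t=P^0_t$. Comparison with the heat kernel of the whole space gives, for each $\tau>0$,
\begin{equation}\label{Kup}
P_t1_{\Omega_j}\leq C_\tau J(k-j)\quad\text{in }\Omega_k,\qquad0\leq t\leq\tau .
\end{equation}
We use the following case of \cite[Theorem 1.1]{CKS}; see also \cite[Theorem 2]{LMR}.

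\begin{theorem*}[The Dirichlet heat kernel]
Let $\delta(x)=\min(1,\mathrm{dist}(x,\Omega^c))$. The kernel of $P_1$ satisfies
\begin{equation}\label{K}
P_1(x,y)\asymp\delta(x)^\alpha\delta(y)^\alpha J(x-y),\qquad x,y\in\Omega .
\end{equation}
\end{theorem*}

Solutions are understood in the mild sense. The reaction is locally Lipschitz in $n$, uniformly in the thresholds, so \eqref{eq} is well posed and obeys the comparison principle. Lowering the thresholds increases the solution. All the solutions we consider take values in $[0,\bar n]$, where $\bar n=\max(1,\|n_0\|_\infty,\|\mu\|_\infty)$. Consequently
\begin{equation}\label{sandwich}
e^{-Ct}P_tn(\cdot,s)\leq n(\cdot,s+t)\leq e^{Ct}P_tn(\cdot,s).
\end{equation}

We also need a result of Martin \cite{Martin}. For $d=1$ it follows from the law of large numbers.

\begin{theorem*}[Greedy lattice animals]
Let $(X_k)_{k\in\Z^d}$ be non-negative and i.i.d. Let $W_m$ be the maximum of $\sum_{k\in A}X_k$ over the connected sets $A\subset\Z^d$ of $m$ sites that contain $0$. Almost surely,
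\[
\limsup_{m\to\infty}\frac{W_m}m\leq C_d\int_0^\infty\PP(X_0>x)^{1/d}\,dx .
\]
\end{theorem*}

\subsection{Outline of the paper}

Section \ref{sec:low} contains part A and Section \ref{sec:lattice} contains part B. In Section \ref{sec:up} we carry out parts C and D, and then prove the three theorems.

\section{The seeds and the lower bounds}\label{sec:low}

\subsection{Sub-solutions and seeds}

\begin{lemma}\label{sub}
Let $S\subset\Z^d$ and $0<\lambda<\Lambda(S)$. There are a finite set $S'\subset S$, a constant $c_0>0$ and a compactly supported function $\varphi$, positive in $\Omega_0$ and such that $0\leq\varphi\leq\min(1,C\delta^\alpha)$, with the following property. If $b\in(0,1]$, $n(\cdot,t_0)\geq b\varphi(\cdot-k)$ and $\theta_{k+j}\leq c_0b$ for all $j\in S'$, then
\[
n(\cdot,t_0+t)\geq\min(1,be^{\lambda t})\,\varphi(\cdot-k)\qquad\text{for all }t\geq0 .
\]
\end{lemma}

\begin{proof}
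Take $\eps\in(0,1)$ and $\psi\in C_c^\infty(\Omega)$ whose Rayleigh quotient for $V_S$ exceeds $\lambda+2\eps$. Let $U$ be the intersection of $\Omega$ with an open ball containing $\Omega_0$ and the support of $\psi$. Choose a compact set $E\subset U\cap\Omega_S$ so large that the quotient for $V=\mu-a_01_{E^c}$ still exceeds $\lambda+2\eps$. The principal eigenvalue of $-(-\Delta)^\alpha+V$ in $U$ is then larger than $\lambda+2\eps$. Its eigenfunction $\varphi$ is bounded, continuous and positive in $U$, and we normalize it by $\sup\varphi=\eps$. By \eqref{K}, $\varphi\leq CP_1\varphi\leq C\delta^\alpha$.

Let $S'$ index the cells that meet $E$, and choose $c_0$ with $a(\min_E\varphi/c_0)\leq\eps$. We may take $k=0$. For $b'\in[b,1]$, the growth rate $\mu-b'\varphi-a(b'\varphi/\theta_j)$ is at least $V-2\eps$ in each cell $\Omega_j$. Hence $\min(1,be^{\lambda t})\varphi$ is a sub-solution in $U$.
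\end{proof}

We denote by $\phi$ the function given by Lemma \ref{sub} for $S=\Z^d$ and $\lambda=\Lambda_\infty/2$. We say that $k$ is \emph{colonized} at time $t$ if $n(\cdot,t)\geq\phi(\cdot-k)$. We set $m_*=\int_{\Omega_0}\phi$, so that colonized cells are occupied. The colonized cells create the field
\[
F_k(t)=\sum_{j\text{ colonized at time }t}J(k-j).
\]
By \eqref{K} and \eqref{sandwich}, for each function $\varphi$ given by Lemma \ref{sub} there is $c_\varphi\in(0,1)$ such that
\begin{equation}\label{jump}
n(\cdot,t+1)\geq c_\varphi F_k(t)\,\varphi(\cdot-k),\qquad n(\cdot,1)\geq c_\varphi J(k)\,\varphi(\cdot-k).
\end{equation}
The first inequality holds for every solution, and the second for the solution with datum $n_0$. We define $\theta_*=2^{-\beta}c_\phi c_0$, where $c_0$ is the constant associated with $\phi$. If all thresholds are at most $\theta_*$, Lemma \ref{sub} and \eqref{jump} show that
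\begin{equation}\label{local}
\begin{gathered}
\text{a colonized cell stays colonized; the cell $0$ is colonized by time $C$;}\\
\text{if $k$ is colonized at time $t$ and $|j-k|=1$, then $j$ is colonized by time $t+C$.}
\end{gathered}
\end{equation}

In the rest of this section $\gamma<\infty$. The next lemma does not require $\theta_k\leq\theta_*$.

\begin{lemma}\label{seed}
Let $N\geq N_0$ and $0<\lambda<\Lambda_N$. There are constants $\ell_1,c,C$ and, for $k\in\Z^d$ and $h\in(0,1]$, an event ``$k$ is an $h$-seed'' with the following properties. It depends only on the $\theta_j$ with $|j-k|\leq\ell_1$, and its probability is at least $c\,\PP(\theta_0\leq ch)^N$. If it occurs and $F_k(t)\geq h$, then $k$ is colonized from the time $t+C+\lambda^{-1}\log(1/h)$ on. For the datum $n_0$, the same conclusion holds with $t=0$ if $J(k)\geq h$.
\end{lemma}

\begin{proof}
Choose $S$ with $\#S=N$ and $\Lambda(S)>\lambda$, and take $\varphi$, $c_0$ from Lemma \ref{sub}. We first require that $\theta_{k+j}\leq c_0c_\varphi h$ for $j\in S$. By \eqref{jump}, $n\geq\varphi(\cdot-k)$ at time $t+1+\lambda^{-1}\log(1/(c_\varphi h))$. One unit of time later, $n\geq c\phi(\cdot-k)$ by \eqref{K} and \eqref{sandwich}. We also require that the thresholds in a fixed neighbourhood of $k$ be smaller than a fixed constant, so that Lemma \ref{sub} applies to $c\phi(\cdot-k)$. This second requirement costs only a constant factor in the probability.
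\end{proof}

We say that a cube \emph{carries} an $h$-seed if it contains one together with its $\ell_1$-neighbourhood. By independence, for a cube $Q$ of side $r\geq C$,
\begin{equation}\label{noseed}
\PP(Q\text{ carries no $h$-seed})\leq\exp\big(-cr^d\,\PP(\theta_0\leq ch)^N\big).
\end{equation}

\subsection{The time needed to fill a cube}

In this subsection $\theta_k\leq\theta_*$. Let $Q$ be a cube and $x,y\in Q$. Replace the thresholds outside $Q$ by $\theta_*$, start from $\phi(\cdot-x)$, and let $\cT_Q(x,y)$ be the time at which $y$ is colonized. Set $\cT(Q)=\max_{x,y\in Q}\cT_Q(x,y)$. This variable depends only on the thresholds in $Q$, and by \eqref{local} it is at most $C$ times the side of $Q$. By comparison, whatever the thresholds in $(0,\theta_*]$ outside $Q$, the whole of $Q$ is colonized at most $\cT(Q)$ after any one of its cells.

\begin{proposition}\label{fill}
Let $\eta\in(0,1)$ satisfy $H_\Gamma(\eta)>\kappa$. There is $\zeta>0$ such that $\E e^{\zeta\cT(\mathcal Q_j)}\leq\exp(j^{1/\eta})$ for all $j\geq1$. Almost surely, $\log R_1(t)\geq ct^\eta$ for large $t$.
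\end{proposition}

\begin{proof}
By \eqref{H} there are $\Gamma'>\Gamma$ and $s_1,s_2\in(0,1)$ such that
\begin{equation}\label{s12}
s_1^{1/\eta}+s_2^{1/\eta}<1,\qquad\eps:=d\big(s_2+\Gamma'(s_1-\kappa)\big)>0 .
\end{equation}
For $\zeta\in(0,1]$, set $\zeta_j=\zeta(1+1/j)$ and $f_j=\log\E e^{\zeta_j\cT(\mathcal Q_j)}\geq0$. The constants below do not depend on $\zeta$. Let $j$ be large, $j_i=\lceil s_ij\rceil$, and $x,y\in Q=\mathcal Q_j$.

If $x$ and $y$ lie in the same dyadic subcube of side $2^{\max(j_1,j_2)}$, then $\E e^{\zeta_j\cT_Q(x,y)}\leq e^{f_{j_1}+f_{j_2}}$. Otherwise the dyadic subcubes $Q_1\ni x$ and $Q_2\ni y$ of sides $2^{j_1}$ and $2^{j_2}$ are disjoint. Once $Q_1$ is colonized, the field in $Q$ is at least $h=2^{dj_1-\beta j}$. Use Lemma \ref{seed} with $N=N_0$, and let $B$ be the event that $Q_2$ carries no $h$-seed. By \eqref{noseed} and \eqref{H2}, $\PP(B)\leq\exp(-c2^{\eps j})$. Outside $B$,
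\[
\cT_Q(x,y)\leq\cT(Q_1)+Cj+\cT(Q_2),
\]
and $\cT(Q_1)$, $\cT(Q_2)$ are independent.

On $B$ we use the dyadic subcubes of side $2^{j-1}$ containing $x$ and $y$. They are equal or adjacent, so \eqref{local} gives $\E e^{\zeta_{j-1}\cT_Q(x,y)}\leq e^{2f_{j-1}+C}$. Since $\zeta_j/\zeta_{j-1}=1-j^{-2}$, H\"older's inequality yields
\[
\E\big[e^{\zeta_j\cT_Q(x,y)}1_B\big]\leq e^{2f_{j-1}+C}\,\PP(B)^{1/j^2}.
\]
Summing over $x$ and $y$, we obtain
\[
e^{f_j}\leq2^{2dj}\Big(\exp(Cj+f_{j_1}+f_{j_2})+\exp\big(2f_{j-1}+C-cj^{-2}2^{\eps j}\big)\Big).
\]
By \eqref{s12} and $1/\eta>1$, there is $j_0$, independent of $\zeta$, such that for $j>j_0$ the bounds $f_i\leq i^{1/\eta}$, $i<j$, imply $f_j\leq j^{1/\eta}$. For $j\leq j_0$ these bounds hold if $\zeta$ is small, because $\cT(\mathcal Q_j)\leq C2^j$. This proves the first assertion. By Borel--Cantelli, $\cT(\mathcal Q_j)\leq2j^{1/\eta}/\zeta$ for large $j$, which gives the second.
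\end{proof}

\begin{proposition}\label{explow}
If $\kappa\Gamma<1$, then almost surely $\liminf t^{-1}\log R_p(t)\geq c_*$ for all $p<1$.
\end{proposition}

\begin{proof}
Fix $N\geq N_0$ and $\varrho$ with $\kappa N\gamma<\varrho<1$, and fix $\lambda\in(0,\Lambda_N)$. We have $\varrho d>\beta N\gamma$. By \eqref{noseed} there is therefore $\eps>0$ such that, for large $r$, the probability of finding no $(3r)^{-\beta}$-seed within distance $r^\varrho$ of a given point is at most $\exp(-r^\eps)$.

Let $r_i=2^{j\varrho^i}$, and let $I=O(\log j)$ be the first index with $r_I\leq j^{2/\eps}$. The series $\sum_jI2^{dj}e^{-j^2}$ converges. So almost surely, for large $j$, every $x\in\mathcal Q_j$ has, for each $i<I$, a $(3r_i)^{-\beta}$-seed within distance $r_{i+1}$. As soon as a cell within distance $r_i$ of $x$ is colonized, this seed receives a field of at least $(3r_i)^{-\beta}$. We start from the cell $0$ and apply Lemma \ref{seed} $I$ times. At a time
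\[
t_j=\frac{\beta j\log2}{\lambda(1-\varrho)}+O(\log j),
\]
every $x\in\mathcal Q_j$ is within distance $j^{2/\eps}$ of a colonized cell.

Divide $\mathcal Q_j$ into cubes of side $2^{j'}$, with $j'=\lceil\log_2(4j^{2/\eps})\rceil$. Each contains a colonized cell at time $t_j$. Since $H_\Gamma(1/2)\geq1/\Gamma>\kappa$, Proposition \ref{fill} shows that such a cube has $\cT>\sqrt j$ with probability at most $\exp(j'^2-\zeta\sqrt j)$. By Markov's inequality and Borel--Cantelli, the proportion of these slow cubes is at most $1/j$ for large $j$. Hence $R_p(t)\geq2^{j-1}-1$ for $t\geq t_j+\sqrt j$ and $j$ large. The lower limit is thus at least $\lambda(1-\varrho)/\beta$. We let $\lambda\to\Lambda_N$ and $\varrho\to\kappa N\gamma$, and take the supremum over $N$.
\end{proof}

\begin{proposition}\label{crit}
If $\Gamma=d/(2\alpha)$ and $\PP(\theta_0\leq h)\geq ch^\gamma$ for small $h$, there is $\eps>0$ such that, almost surely, $R_1(t)\geq t^{1+\eps}$ for large $t$.
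\end{proposition}

\begin{proof}
Let $b$ be a large integer, and let $t_j$ be the $L^{8d}(\PP)$ norm of $\cT$ for a cube of side $r=b^j$, $j\geq1$. Set $h=r^d(3r)^{-\beta}$. The product $r^dh^\Gamma$ is constant. By \eqref{noseed}, such a cube carries an $h$-seed with probability at least $p_0>0$, independent of $b$ and $j$.

Divide a cube $Q$ of side $br$ into $b^d$ subcubes of side $r$. For each ordered pair of subcubes, fix a chain $Q_1,\dots,Q_l$ of distinct subcubes joining them, with $l\leq b$ and consecutive ones adjacent (possibly by a corner). If $Q_{i-1}$ is colonized and $Q_{i+1}$ carries an $h$-seed, then $Q_{i+1}$ is reached within a time $C\log r$, and there is no need to fill $Q_i$. So let $Y_i=0$ if $i$ is even, $i<l$ and $Q_{i+1}$ carries an $h$-seed, and let $Y_i=\cT(Q_i)$ otherwise. Then
\[
\cT(Q)\leq Cb\log r+\max_{\text{chains}}\sum_iY_i .
\]
For each chain, $\E\sum Y_i\leq(l-p_0(l-2)/2)\,t_j\leq b(1-p_0/4)\,t_j$. The $Y_i$ with $i$ of a given parity are independent. By the Marcinkiewicz--Zygmund inequality, $\sum(Y_i-\E Y_i)$ has $L^{8d}$ norm at most $C\sqrt b\,t_j$. Taking the maximum over the $b^{2d}$ chains multiplies this norm by at most $b^{1/4}$. For $b$ large enough we get
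\[
t_{j+1}\leq b(1-p_0/8)\,t_j+Cjb\log b .
\]
Hence $t_j\leq Cb^{(1-2\eps)j}$ for some $\eps>0$. By Borel--Cantelli, a cube of side $b^j$ centred at the origin has $\cT\leq b^{(1-\eps)j}$ for large $j$. Thus $R_1(t)\geq ct^{1/(1-\eps)}$ for large $t$.
\end{proof}

\section{From the equation to a lattice inequality}\label{sec:lattice}

We first convert the $L^2$ growth rates into uniform ones.

\begin{lemma}\label{Linf}
For every $S\subset\Z^d$, $\|P_t^{V_S}1\|_\infty\leq Ce^{\Lambda_\infty t}$. If $\#S=N<\infty$, then $\|P_t^{V_S}1\|_\infty\leq C_N(1+t)e^{\Lambda_Nt}$.
\end{lemma}

\begin{proof}
The function $P_t^\mu1$ is periodic. By \eqref{Kup}, as the side of a cube $Q$ tends to infinity,
\[
\int_{\Omega_0}P_t^\mu1=\lim\frac{\langle P^\mu_t1_{\Omega_Q},1_{\Omega_Q}\rangle}{\#Q}\leq e^{\Lambda_\infty t}.
\]
By \eqref{K}, $P^\mu_{t+1}1\leq C\int_{\Omega_0}P_t^\mu1$. Since $V_S\leq\mu$, the first bound follows. We also get $P_t^{V_\emptyset}1\leq Ce^{\Lambda_0t}$.

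Let $\#S=N$. The operator $P_1$ maps $L^2$ to $L^\infty$, so $P_t^{V_S}1_{\Omega_S}\leq C_Ne^{\Lambda_Nt}$. We conclude with $\Lambda_0\leq\Lambda_N$ and Duhamel's formula
\[
P_t^{V_S}1=P_t^{V_\emptyset}1+a_0\int_0^tP^{V_S}_{t-s}\big(1_{\Omega_S}P_s^{V_\emptyset}1\big)\,ds.\qedhere
\]
\end{proof}

Fix $\eps\in(0,1)$ and an integer $N_1\geq1$. Set $\bar\Lambda_N=\Lambda_N$ for $N<N_1$ and $\bar\Lambda_{N_1}=\Lambda_\infty$. For parameters $\tau,C_0,\ell$ to be chosen, define
\begin{align*}
u_k(m)&=\bar n^{-1}\|n(\cdot,m\tau)\|_{L^\infty(\Omega_k)}\in[0,1],\\
(\cM u)_k&=\max_{|j-k|\leq2\ell}u_j+C_0\sum_{|j-k|>2\ell}J(k-j)u_j,\\
\nu_k(v)&=\min\big(N_1,\ \#\{j:|j-k|\leq\ell,\ \theta_j\leq C_0v\}\big).
\end{align*}
The operator $\cM$ is monotone and subadditive. The integer $\nu_k(v)$ counts the cells near $k$ in which a density of order $v$ can overcome the Allee effect.

\begin{proposition}\label{step}
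There are deterministic $\tau\geq\eps^{-1}\log2$, $C_0\geq1$, an integer $\ell\geq N_1$ and a function $\omega\asymp J$ on $\Z^d$ with $\omega(0)=1$, such that $\cM1\leq2$, $\cM\omega\leq2\omega$ and, for all $k$ and $m$,
\begin{equation}\label{lattice}
u_k(m+1)\leq\tfrac12e^{(\bar\Lambda_N+\eps)\tau}\,v,\qquad\text{where }v=(\cM u(m))_k,\quad N=\nu_k(v).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{Linf}, we can fix $\tau\geq\eps^{-1}\log2$ such that, for every $S$,
\[
P_\tau^{V_S+\eps/2}1\leq\tfrac14e^{(\bar\Lambda_N+\eps)\tau},\qquad N=\min(N_1,\#S).
\]
The constants $C_1$ and $C_2$ below depend on $\tau$, but not on $C_0$ or $\ell$. By \eqref{Kup} and \eqref{sandwich},
\begin{equation}\label{between}
n\leq C\,(J*u(m))_i\qquad\text{in }\Omega_i\times[m\tau,(m+1)\tau].
\end{equation}
Write $v=X+C_0Y$, where $X$ is the maximum and $Y$ the sum in the definition of $\cM$. For $|i-k|\leq\ell$, the right-hand side of \eqref{between} is at most $C_1(X+Y)\leq C_1v$.

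Let $S=\{i:|i-k|\leq\ell,\ \theta_i\leq C_0v\}$, and take $C_0$ so large that $a(C_1/C_0)\geq a_0-\eps/2$. During the time step, the growth rate in \eqref{eq} is at most $W=V_S+\eps/2$ in the cells with $|i-k|\leq\ell$, and at most $W+a_0$ in the others. We apply Duhamel's formula for $P^W$, together with \eqref{Kup}, \eqref{between} and \eqref{J}:
\begin{align*}
u_k(m+1)&\leq\tfrac14e^{(\bar\Lambda_N+\eps)\tau}X+CY+C\sum_{|i-k|>\ell}J(k-i)\,(J*u(m))_i\\
&\leq\tfrac14e^{(\bar\Lambda_N+\eps)\tau}X+C_2(\ell^{-2\alpha}X+Y).
\end{align*}
This gives \eqref{lattice} if $C_0\geq2C_2e^{-\Lambda_0\tau}$ and $\ell^{2\alpha}\geq4C_2e^{-\Lambda_0\tau}$.

Now that $C_0$ is fixed, let $\rho=\ell^2$ and $\omega(z)=(1+|z|/\rho)^{-\beta}$. If $|i|\leq(\rho+|z|)/2$, then $\omega(z-i)\leq2^\beta\omega(z)$. Otherwise $J(i)\leq2^\beta\rho^{-\beta}\omega(z)$. Since $\sum\omega\leq C\rho^d$, we find
\[
\cM\omega\leq\big((1+2/\ell)^\beta+CC_0\ell^{-2\alpha}\big)\,\omega,\qquad\cM1\leq1+CC_0\ell^{-2\alpha}.
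\]
It remains to take $\ell$ large.
\end{proof}

We record a consequence of \eqref{between}:
\begin{equation}\label{mass}
M(t)\leq C\sum_ku_k(m)\qquad\text{for }m\tau\leq t\leq(m+1)\tau .
\end{equation}

\section{The proof of Theorems \ref{main}, \ref{criterion} and \ref{hair}}\label{sec:up}

\subsection{The upper bound in the exponential regime}

\begin{proposition}\label{expup}
If $\kappa\Gamma<1$, then almost surely $\limsup t^{-1}\log M(t)\leq d\,c_*$.
\end{proposition}

We may replace $\theta_k$ by $\min(1,\theta_k)$, since this increases $n$ and preserves \eqref{H2}. Fix $s\in(1/\kappa,1)$ and $\eps\in(0,1)$. If $\gamma>0$, fix $\gamma'\in(0,\gamma)$ and $N_1\geq1/\gamma'$. If $\gamma=0$, take $\gamma'=0$ and $N_1=1$. In both cases $\E\theta_0^{-\gamma'}<\infty$, and
\[
\sigma:=\max_{0\leq N\leq N_1}(\bar\Lambda_N^++\eps)(s-N\gamma')^+
\]
tends to $d\,c_*$ as $(s,\gamma',\eps)\to(1/\kappa,\gamma,0)$.

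Apply Proposition \ref{step} and set $G_N=\frac12e^{(\bar\Lambda^+_N+\eps)\tau}\geq1$. Let $w(0)=\min(1,CJ)$, with $C$ so large that $w(0)\geq u(0)$, and define
\[
v(m)=\cM w(m),\qquad w_k(m+1)=\min\big(1,\ G_{\nu_k(v_k(m))}\,v_k(m)\big).
\]
This recursion is monotone, so $u\leq w$. Both $w$ and $v$ are positive and non-decreasing in $m$. Moreover $w(0)\asymp J$ and $w(m+1)\asymp v(m)\asymp J*w(m)$, uniformly in $m$. With \eqref{J}, this gives the Harnack inequality
\begin{equation}\label{harnack}
w_j(m)\leq v_j(m)\leq C(1+|j-k|)^\beta w_k(m).
\end{equation}
By selecting a point at which the maximum in $\cM$ is attained, we can write the recursion in the linear form
\begin{equation}\label{linear}
w_k(i+1)=\sum_j\pi_i(k,j)\,w_j(i),
\end{equation}
with random coefficients that satisfy
\begin{equation}\label{rows}
0\leq\pi_i(k,j)\leq CJ(k-j),\qquad\sum_j\pi_i(k,j)\leq2G_{\nu_k(v_k(i))}.
\end{equation}

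The weight of a path $(k_i)$ is $\prod_i\pi_i(k_{i+1},k_i)$. Let $m$ be large, $L\geq m$ and $0\leq l\leq l'\leq m$. Denote by $Z(x,l;y,l')$ the total weight of the paths from $k_l=x$ to $k_{l'}=y$ whose steps all have length at most $L$. Let $S(x)$ consist of the $N_1$ sites with the smallest thresholds in $\{|j-x|\leq2L^2\}$, ties being broken in a fixed way. Finally, set
\[
\Phi_j(i)=\max(w_j(i),\theta_j).
\]
This quantity is non-decreasing in $i$ and lies in $[\theta_j,1]$. The next lemma says that growth in excess of the rate $\sigma$ is paid for by an increase of some of the $\Phi_j$.

\begin{lemma}\label{block}
There is $C$, independent of $m$ and $L$, such that
\[
Z(x,l;y,l')^s\leq L^Ce^{\sigma\tau(l'-l)}\prod_{j\in S(x)}\Big(\frac{\Phi_j(l')}{\Phi_j(l)}\Big)^{\gamma'}.
\]
\end{lemma}

\begin{proof}
The paths stay in $B=\{|k-x|\leq L^2\}$. Call $j\in S(x)$ active at time $i$ if $\theta_j\leq C_0\max_Bv(i)$, and let $N(i)$ be the number of active sites. Then $N(i)$ is non-decreasing, and $\nu_k(v_k(i))\leq N(i)$ for all $k\in B$. Cut $[l,l']$ into at most $N_1+1$ intervals $[i,i']$ such that $N(\cdot)$ is constant on $[i,i')$. There are at most $L^C$ choices for the positions of the path at the cutting times, and the right-hand side of the lemma is multiplicative over these intervals. It is therefore enough to bound the total weight $Z'$ of the paths in $B$ from $(x',i)$ to $(y',i')$, when $N(\cdot)=N$ on $[i,i')$.

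By \eqref{rows},
\[
Z'\leq(2G_N)^{i'-i}.
\]
By \eqref{linear}, we also have $Z'\leq w_{y'}(i')/w_{x'}(i)$. If $j$ is active at time $i$, then \eqref{harnack} gives $\Phi_j(i)\leq L^Cw_{x'}(i)$ and $w_{y'}(i')\leq L^C\Phi_j(i')$. So, for each of the $N$ active sites,
\[
Z'\leq L^C\,\Phi_j(i')/\Phi_j(i).
\]
These $N+1$ upper bounds are all at least $1$. Raise the first to the power $(s-N\gamma')^+$ and the others to the power $\gamma'$. The exponents add up to at least $s$, so the product bounds $Z'^s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{expup}]
By \eqref{linear}, $w_k(m)$ is the sum of the weights of the paths $k_0,\dots,k_m=k$, where we now include the factor $w_{k_0}(0)$ in the weight. Write $z_i=k_{i+1}-k_i$.

\medskip
\textbf{Step 1. Choice of a scale for each path.} Since $\sum_zJ(z)(1+|z|)^\alpha<\infty$, the paths with $\sum_i\log(1+|z_i|)>Dm$ have total weight at most $C^{m+1}e^{-\alpha Dm}$. We fix $D$ so that this is at most $1$.

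Consider any other path. For $0\leq r<I=\lfloor\frac12\log_2m\rfloor$, let $L_r=m^{2^r}$, and let $b_r$ be the number of steps longer than $L_r$. A step $z$ contributes at most $2\log(1+|z|)$ to $\sum_rb_r\log L_r$, so this sum is at most $2Dm$. Also $\log L_r\leq\sqrt m\log m$. Hence, for one of the scales $L=L_r$, the number $b$ of steps longer than $L$ satisfies
\begin{equation}\label{few}
(b+1)\log L\leq Cm/\log m .
\end{equation}

\textbf{Step 2. Grouping the paths.} A class is specified by a pair $(L,b)$ satisfying \eqref{few}, by the times of the $b$ long steps, and by the endpoints $(x_r,y_r)$, $0\leq r\leq b$, of the stretches of short steps. We have $|y_r-x_r|\leq L^2$. Let $W$ denote the total weight of a class. Since $w_k\leq1$ and $\min(1,\sum W)\leq\sum W^s$,
\[
\sum_kw_k(m)\leq1+\sum_{\text{classes}}W^s .
\]
Apply Lemma \ref{block} to each stretch. The stretches occupy disjoint time intervals. For a given $j$, the product of the ratios of $\Phi_j$ is thus at most $1/\theta_j$, however often the path returns near $j$. With $y_{-1}=0$, we obtain
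\[
W^s\leq L^{C(b+1)}e^{\sigma\tau m}\prod_{r=0}^bJ(x_r-y_{r-1})^s\prod_{j\in\bigcup_rS(x_r)}\theta_j^{-\gamma'}.
\]

\textbf{Step 3. Taking expectations.} For a given class, the sets $S(x_r)$ can take at most $L^{C(b+1)}$ values. We sum over these values and use independence. The last product then has expectation at most $L^{C(b+1)}$. The times of the long steps and the vectors $y_r-x_r$ also take at most $L^{C(b+1)}$ values. The sums over $x_r-y_{r-1}$ converge because $s\beta>d$. There are at most $I(m+1)$ pairs $(L,b)$, so \eqref{few} gives
\[
\E\sum_kw_k(m)\leq\exp\big(\sigma\tau m+Cm/\log m\big).
\]
By Borel--Cantelli and \eqref{mass}, $\limsup t^{-1}\log M(t)\leq\sigma$ almost surely. We let $\sigma\to d\,c_*$.
\end{proof}

\subsection{The upper bounds in the other regimes}

Given $\vartheta:\Z^d\to(0,\infty]$ and a finite set $A_0$, the \emph{threshold dynamics} is defined by
\[
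A_{m+1}=A_m\cup\{k:(J*1_{A_m})_k\geq\vartheta_k\}.
\]
The dynamics of range $R$ is obtained by replacing $J(z)$ with $J(z)1_{|z|\leq R}$.

Apply Proposition \ref{step} with $N_1=N_0$ and $\eps<-\Lambda_{N_0-1}$, and let $C_3$ be such that $\omega\leq C_3J$. Define $\vartheta_k$ by requiring that $2C_0C_3\vartheta_k$ be the $N_0$-th smallest of the thresholds $\theta_j$, $|j-k|\leq\ell$. By \eqref{lattice},
\begin{equation}\label{halve}
(\cM u(m))_k<2C_3\vartheta_k\quad\Longrightarrow\quad u_k(m+1)\leq\tfrac12(\cM u(m))_k .
\end{equation}
Let $A_0$ be the support of $u(0)$. We claim that
\begin{equation}\label{dom}
u(m)\leq\omega*1_{A_m}.
\end{equation}
Indeed, if this holds at time $m$, then $\cM u(m)\leq2\omega*1_{A_m}\leq2C_3J*1_{A_m}$. For $k\notin A_{m+1}$ we apply \eqref{halve}. For $k\in A_{m+1}$ we use $u_k\leq1=\omega(0)$.

The variables $\vartheta_k$ are i.i.d. on each residue class modulo $2\ell+1$. For every $\Gamma'\in(0,\Gamma)$,
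\begin{equation}\label{tail}
\PP(\vartheta_0\leq h)\leq Ch^{\Gamma'}\qquad\text{for all }h>0 .
\end{equation}
For $K\geq1$, we say that a family $\vartheta$ is \emph{$K$-sparse} if
\[
\#\{k\in Q:\vartheta_k\leq h\}\leq K\big(1+h^{\Gamma'}\#Q\big)\qquad\text{for all cubes $Q$ and all }h>0 .
\]
This property alone limits the growth.

\begin{proposition}\label{sparse}
Let $\Gamma'>0$ and $\eta\in(0,1)$ satisfy $H_{\Gamma'}(\eta)<\kappa$, and let $D>0$. There is $C$ such that the following holds for every integer $T\geq2$. If $\vartheta$ is $T^2$-sparse and infinite outside $\{|k|\leq e^{DT}\}$, and if $A_0$ lies in this set, then
\[
\#A_T\leq\#A_0\,\exp(CT^\eta\log^3T).
\]
\end{proposition}

\begin{proof}
Let $g(m;R,K)$ be the supremum of $\#A_m/\#A_0$ for the dynamics of range $R$, over all $K$-sparse families and all finite non-empty $A_0$. It is non-decreasing in $m$, equals $1$ at $m=0$, and
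\begin{equation}\label{trivial}
g(m;R,K)\leq(3mR)^d\qquad\text{for }m,R\geq1 .
\end{equation}
Write $H=H_{\Gamma'}(\eta)$ and $\gamma_1=\min(1,\Gamma')$, and fix $\kappa'\in(H,\kappa)$. By \eqref{H}, $\gamma_1\kappa'>\gamma_1H\geq1$. Let $r\geq2$ and $R=r^{\kappa/\kappa'}$, so that $r^\beta=R^{d\kappa'}$. For $m\leq T$ we compare
\[
g(m)=g(m;R,K)\qquad\text{with}\qquad\tilde g(m)=g\big(m;r,(2T)^{\Gamma'}K\big).
\]

\textbf{Step 1. Separating the colonies.} Consider a dynamics $(A_i)$ of range $R$ with a $K$-sparse family $\vartheta$. Let $S_0=A_0$ and, for $1\leq i\leq T$,
\[
S_i=\Big\{k:\sum_{j\in A_{i-1},\ r<|j-k|\leq R}J(k-j)\geq\vartheta_k/2\Big\}.
\]
Let $(B^i_l)_{l\geq0}$ be the dynamics of range $r$ issued from $S_i$, with thresholds $\vartheta/(2T)$. This family is $(2T)^{\Gamma'}K$-sparse. We claim that
\begin{equation}\label{union}
A_m\subset\bigcup_{i=0}^mB^i_{m-i}\qquad\text{for }m\leq T .
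\end{equation}
Assume this for some $m<T$, and let $k\in A_{m+1}\setminus(A_m\cup S_{m+1})$. The sites of $A_m$ within distance $r$ contribute at least $\vartheta_k/2$ at $k$. So one of the $m+1\leq T$ sets in \eqref{union} contributes at least $\vartheta_k/(2T)$, and $k\in B^i_{m+1-i}$ for this $i$. The claim follows by induction.

\medskip
\textbf{Step 2. A recursive inequality.} Fix $1\leq i\leq m\leq T$ and set
\[
X_i=r^{-\beta}g(i-1)\,\tilde g(m-i)^{1/\Gamma'}.
\]
Tile $\Z^d$ by cubes $Q$ of side $\lceil R\rceil$. Let $b_Q$ be the number of points of $A_{i-1}$ in $Q$ and the adjacent cubes, and let $x_Q=r^{-\beta}b_Q\,\tilde g(m-i)^{1/\Gamma'}$. At most $CT^d\#A_0$ cubes have $b_Q>0$, and only these can meet $S_i$. Moreover $\sum_Qx_Q\leq3^dX_i\#A_0$.

The points of $S_i\cap Q$ have $\vartheta_k\leq2r^{-\beta}b_Q$. By sparseness,
\[
\tilde g(m-i)\,\#(S_i\cap Q)\leq CK\big(\tilde g(m)+R^dx_Q^{\Gamma'}\big).
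\]
Call $Q$ heavy if $x_Q>1$. At most $C(TR)^d$ sites lie within distance $TR$ of a given heavy cube. Whether a site belongs to $B^i_{m-i}$ depends only on the points of $S_i$ within distance $Tr$ of it. Thus the sites of $B^i_{m-i}$ at distance more than $TR$ from all heavy cubes are generated by the points of $S_i$ in the cubes that are not heavy. Adding the two contributions,
\[
\#B^i_{m-i}\leq CKT^d\sum_{Q:\,b_Q>0}\big(\tilde g(m)+R^d\min(1,x_Q)^{\Gamma'}\big).
\]
We have $\min(1,x_Q)^{\Gamma'}\leq x_Q^{\gamma_1}$, and $\sum x_Q^{\gamma_1}\leq CT^dX_i^{\gamma_1}\#A_0$ by H\"older's inequality. With \eqref{union} and $\#B^0_m\leq\tilde g(m)\#A_0$, we obtain
\begin{equation}\label{rec}
g(m)\leq CKT^{2d+1}\Big(\tilde g(m)+R^d\max_{1\leq i\leq m}X_i^{\gamma_1}\Big).
\end{equation}

\textbf{Step 3. Passing from the range $r$ to the range $R$.} Suppose that $\tilde g(m)\leq\exp(\tilde\xi m^\eta)$ for all $m\leq T$, with $\tilde\xi\geq0$. We show by induction on $m$ that $g(m)\leq\exp(\xi m^\eta)$, where $\xi=\tilde\xi+C_*\log(KT)$ and $C_*$ is a large constant.

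Let $m\geq1$ and $E=\exp(\xi m^\eta)$. If $(3TR)^d\leq E$, we conclude with \eqref{trivial}. Otherwise $R^d>(3T)^{-d}E$. The induction hypothesis and \eqref{H} give $X_i\leq R^{-d\kappa'}E^H$. Since $\gamma_1\kappa'>1$,
\[
R^dX_i^{\gamma_1}\leq R^{d(1-\gamma_1\kappa')}E^{\gamma_1H}\leq(3T)^\beta E^{1-\gamma_1(\kappa'-H)}.
\]
In addition, $E\geq(KT)^{C_*}$ and $\tilde g(m)\leq(KT)^{-C_*}E$. So \eqref{rec} gives $g(m)\leq E$ if $C_*$ is large enough, independently of $r$, $K$, $T$ and $\tilde\xi$.

\medskip
\textbf{Step 4. Iteration.} Let $r_i=2^{(\kappa/\kappa')^i}$, and let $I=O(\log T)$ be the first index with $r_I\geq2e^{DT}$. Set $K_i=T^2(2T)^{(I-i)\Gamma'}$, so that $\log(K_iT)\leq C\log^2T$. By \eqref{trivial}, $g(m;r_0,K_0)\leq\exp(Cm^\eta)$. Applying Step 3 $I$ times, we get $g(T;r_I,T^2)\leq\exp(CT^\eta\log^3T)$. The dynamics in the statement coincides with the one of range $r_I$.
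\end{proof}

\begin{proposition}\label{strup}
If $0<\Gamma<\infty$ and $H_\Gamma(\eta)<\kappa$, then almost surely $\log M(t)\leq Ct^\eta\log^3t$ for large $t$.
\end{proposition}

\begin{proof}
Choose $\Gamma'<\Gamma$ with $H_{\Gamma'}(\eta)<\kappa$. Then $d/\Gamma'<\beta$, and we fix $\beta'$ between these two numbers. By \eqref{tail} and Borel--Cantelli, $\vartheta_k\geq|k|^{-\beta'}$ for large $|k|$. By Proposition \ref{step}, $\cM u(m)\leq C^{m+1}J$. So there is a constant $D$ such that, for large $T$, the hypothesis of \eqref{halve} holds whenever $m\leq T$ and $k\notin B=\{|k|\leq e^{DT}\}$. The proof of \eqref{dom} therefore remains valid up to time $T$ if we set $\vartheta=\infty$ outside $B$.

We check that this modified family is $T^2$-sparse for large $T$. Let $X$ be the number of $k\in Q$ with $\vartheta_k\leq h$. H\"older's inequality over the residue classes and \eqref{tail} give $\E e^X\leq\exp(Ch^{\Gamma'}\#Q)$. For large $T$, it follows that
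\[
\PP\big(X>T^{3/2}(1+h^{\Gamma'}\#Q)\big)\leq\exp(-T^{3/2}).
\]
Apply this to the cubes $Q\subset B$ and the dyadic numbers $h\in[\frac12(\#B)^{-1/\Gamma'},1]$. There are $e^{O(T)}$ such pairs, so almost surely none of these events occurs for large $T$. The other cubes and the other $h\leq1$ follow by monotonicity, at the cost of a constant factor. The case $h\geq1$ is trivial.

We conclude with Proposition \ref{sparse}, \eqref{dom} and \eqref{mass}.
\end{proof}

\begin{proposition}\label{linup}
If $2\alpha\Gamma>d$, then almost surely $M(t)\leq Ct^d$ for large $t$, and $\sup_{|x|\geq Ct}n(x,t)\to0$.
\end{proposition}

\begin{proof}
Let $\rho_k=C\vartheta_k^{-1/(2\alpha)}$, with $C$ so large that $\sum_{|z|>\rho_k}J(z)<\vartheta_k$. Every $k\in A_{m+1}\setminus A_m$ is then within distance $\rho_k$ of $A_m$. So for $k\in A_m$ there are distinct sites $k_0\in A_0$, $k_1,\dots,k_l=k$, with $l\leq m$ and $|k_i-k_{i-1}|\leq\rho_{k_i}$. Let $L=\sum_i|k_i-k_{i-1}|$. These sites and the origin lie in a connected set of at most $dL+C$ sites.

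Take $\Gamma'<\Gamma$ with $2\alpha\Gamma'>d$, and set $X_k=\rho_k1_{\rho_k>b}$. By \eqref{tail},
\[
\int_0^\infty\PP(X_0>x)^{1/d}dx\leq Cb^{1-2\alpha\Gamma'/d}\underset{b\to\infty}{\longrightarrow}0 .
\]
On each residue class modulo $2\ell+1$, the $X_k$ can be completed into an i.i.d. family on $\Z^d$, to which the theorem on lattice animals applies. For a large deterministic $b$ there is thus an almost surely finite $Y$ such that $\sum_{i\geq1}X_{k_i}\leq L/2+Y$ for all the above paths. Then $L\leq bm+L/2+Y$, so $A_m\subset\{|k|\leq3bm\}$ for large $m$.

The bound on $M$ follows from \eqref{dom} and \eqref{mass}. By \eqref{between}, \eqref{dom} and \eqref{J}, we also have $n\leq Cm^{-2\alpha}$ in $\Omega_k\times[m\tau,(m+1)\tau]$ when $|k|\geq4bm$.
\end{proof}

\subsection{The final argument}

\begin{proof}[Proof of Theorem \ref{main}]
By definition, $R_1(t)\leq R_p(t)$ and $p\,m_*R_p(t)^d\leq M(t)$. It is therefore enough to bound the radii from below and the mass from above.

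Case (i) follows from Propositions \ref{explow} and \ref{expup}. In case (ii), Proposition \ref{fill} applies to every $\eta\in(0,\eta_*)$, and Proposition \ref{strup} to every $\eta\in(\eta_*,1)$. In case (iii), \eqref{local} gives $R_1(t)\geq ct$, and the other bounds come from Proposition \ref{linup}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
If $2\alpha\Gamma<d$, then $1+1/\Gamma>\kappa$, and Proposition \ref{fill} applies with a small $\eta$. The case $2\alpha\Gamma=d$ is Proposition \ref{crit}. The case $2\alpha\Gamma>d$ is Theorem \ref{main}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{hair}]
The upper bound is Proposition \ref{expup}. For the lower bound, fix $N\geq N_0$ with $\kappa N\gamma<1$, fix $\lambda\in(0,\Lambda_N)$, and let $h=2^{-\beta j}$. The number of $h$-seeds in $\mathcal Q_j$ dominates a binomial variable with mean at least $2^{j(d-\beta N\gamma)-o(j)}$. By Chebyshev's inequality and Borel--Cantelli, it exceeds half of this mean for large $j$.

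We have $J(k)\geq h$ in $\mathcal Q_j$. By Lemma \ref{seed}, all these seeds are colonized from the time $C+\lambda^{-1}\beta j\log2$ on. Therefore
\[
\liminf_{t\to\infty}\frac{\log M(t)}t\geq\lambda\Big(\frac d\beta-N\gamma\Big).
\]
Letting $\lambda\to\Lambda_N$ and taking the supremum over $N$ gives $d\,c_*$.
\end{proof}

\end{document}
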